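# A short proof of the convex cocompactness criterion for Coxeter groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danciger, Guéritaud, Kassel, Lee and Marquis determined which linear reflection groups are convex cocompact in projective space. We give a short proof of their theorem in full generality. For sufficiency, we write down the invariant domain and a cocompact convex subset explicitly. For necessity, we apply Brouwer's fixed point theorem to an average of reflections. The proof needs no reduction to irreducible groups or representations, and it uses nothing from the general theory of convex cocompact groups.

## 1. Introduction

### Definitions

Let $W=\langle S\mid (st)^{m_{st}}=1\rangle$ be an infinite Coxeter group, with $S$ finite. For $T\subset S$, let $W_T$ be the subgroup generated by $T$, and put
$$T^\perp=\{s\in S: m_{st}=2\text{ for all }t\in T\}.$$
The words *connected* and *component* refer to the Coxeter diagram, in which $s$ and $t$ are joined when $m_{st}\ge3$. Connected sets are nonempty.

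A real matrix $A=(A_{st})_{s,t\in S}$ is *compatible* with $W$ if $A_{ss}=2$ and, for $s\ne t$:

- $A_{st}=0$ if $m_{st}=2$, and $A_{st}<0$ otherwise;
- $A_{st}A_{ts}=4\cos^2(\pi/m_{st})$ if $m_{st}<\infty$, and $A_{st}A_{ts}\ge4$ otherwise.

A *reflection representation* on a finite-dimensional real vector space $V$ is given by forms $\alpha_s\in V^*$ and vectors $v_s\in V$ such that the *Cartan matrix* $A=(\alpha_s(v_t))$ is compatible with $W$ and the chamber
$$\Delta=\{x\in V:\alpha_s(x)\le0\text{ for all }s\in S\}$$
has nonempty interior. The action is $sx=x-\alpha_s(x)v_s$. By Vinberg's work [V2], these are exactly the "representations as a reflection group" of [DGKLM].

For connected $T$, let $A_T=(A_{st})_{s,t\in T}$, and let $\lambda_T$ be its lowest real eigenvalue. It equals $2$ minus the spectral radius of the nonnegative matrix $2I-A_T$. One says that $A_T$ has *zero type* if $\lambda_T=0$.

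An open subset of $\mathbb P(V)$ is *properly convex* if it is convex and bounded in some affine chart. Following [DGK2], $W$ is *naively convex cocompact* in $\mathbb P(V)$ if it acts properly discontinuously on a properly convex open set $\mathcal O$, and cocompactly on a nonempty invariant closed convex subset $\mathcal C$ of $\mathcal O$. It is *convex cocompact* if these can be chosen so that the closure of $\mathcal C$ in $\mathbb P(V)$ contains every accumulation point of every orbit in $\mathcal O$.

Consider two conditions on $W$.

- **(N)** There are no disjoint $T,T'\subset S$ such that $W_T$ and $W_{T'}$ are infinite and commute.
- **(Ã)** Every connected $T\subset S$ with $W_T$ affine is of type $\widetilde A_k$ for some $k\ge1$.

**Theorem** (Danciger–Guéritaud–Kassel–Lee–Marquis). *For any reflection representation of an infinite Coxeter group $W$ on $V$, the following are equivalent.*

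*(a) $W$ is naively convex cocompact in $\mathbb P(V)$.*

*(b) $W$ is convex cocompact in $\mathbb P(V)$.*

*(c) Condition* (N) *holds, and $\lambda_T\neq0$ for every connected $T\subset S$.*

*(d) Conditions* (N) *and* (Ã) *hold, and $\det A_T\ne0$ for every $T\subset S$ of type $\widetilde A_k$, $k\ge1$.*

*Moreover, if $W$ satisfies* (N) *and* (Ã), *then such a representation exists on every $V$ with $\dim V\ge|S|$.*

This statement combines the two main results of [DGKLM], Theorems 1.3 and 1.8.

### Previous proofs

Marquis [M] had earlier given a criterion for 2-perfect polytopes. Word hyperbolic groups preserving a nondegenerate quadratic form were treated in [DGK1, Theorem 8.2] in the right-angled case, and in [LM, Theorem 4.6] in general.

The only proof of the full theorem that I know is in Sections 4–7 of [DGKLM]. It has four main parts.

1. It determines the maximal and minimal invariant convex domains, using Benoist's theory of proximal limit sets.
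2. It treats affine groups and products separately.
3. It reduces to irreducible representations, using theorems of [DGK2] on the behaviour of convex cocompactness under duals and quotients.
4. It proves (a)⇒(b) by a minimal counterexample argument on supporting hyperplanes. This uses the Hilbert metric and Vey's theorem on divisible convex sets.

### What is new

The contribution of this paper is the proof. Two direct arguments replace the four parts above.

**Sufficiency (Section 4).** The orbit of a point $y$ of the chamber lies in $y+P$, where $P$ is the cone spanned by the $v_s$. We observe that this known inclusion produces a properly convex invariant domain in any $V$. After rescaling, it also locates all accumulation points of orbits.

**Necessity (Section 5).** The average of the projections $(1+s)/2$, for $s\in T$, preserves the chamber and every invariant convex cone. By cocompactness it has an eigenvector with finite stabilizer. Both halves of (c) follow from the eigenvector equation.

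Some ingredients are old, and we reprove them. Lemma 1 is due to Vinberg [V2]. The inclusion $Wy\subset y+P$ appears in [K, Proposition 3.12], [HN] and [DGKLM, §5]. Our cocompact set is the projectivized imaginary cone of [K, Chapter 5] and [D], which is also the set used in [DGKLM]. Lemma 3 is a version of one direction of [DGKLM, Proposition 5.6]. The degenerate case in §5.3 corresponds to [DGKLM, Proposition 4.8]. No result of [DGKLM] is used.

## 2. Classical tools

Besides Brouwer's theorem and elementary convexity, we use the following three results.

**The Tits–Vinberg theorem** [V2, Theorems 1 and 2]. A reflection representation is faithful and has discrete image. Let $U$ be the interior of $\bigcup_{w\in W}w\Delta$.

- **(V1)** $U$ is a convex cone on which $W$ acts properly discontinuously.
- **(V2)** The stabilizer of $x\in\Delta$ is generated by the $s\in S$ with $\alpha_s(x)=0$. It is finite if and only if $x\in U$.
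- **(V3)** The natural map $\Delta\cap U\to U/W$ is a homeomorphism.

By (V3), there is a continuous *folding map* $\pi:U\to\Delta\cap U$, which sends $x$ to the unique point of $Wx\cap\Delta$. It commutes with positive scalars.

**The Perron–Frobenius theorem** [S, Chapter 1]. An irreducible nonnegative matrix $B$ has positive right and left eigenvectors $a,c$ for its spectral radius $\theta$. If $B$ has positive diagonal, then $\theta^{-n}B^n\to ac^{\mathsf T}/(c^{\mathsf T}a)$.

For each connected $T$ we therefore fix positive vectors $a,c\in\mathbb R^T$, depending on $T$, with $A_Ta=\lambda_Ta$ and $c^{\mathsf T}A_T=\lambda_Tc^{\mathsf T}$. Put
$$\beta_T=\sum_{s\in T}c_s\alpha_s .$$
This form is nonpositive on $\Delta$ and negative on its interior. Moreover,
$$\beta_T(v_r)=\lambda_Tc_r\ \text{ for } r\in T,\qquad \beta_T(v_r)=0\ \text{ for } r\in T^\perp,\qquad \beta_T(v_r)<0\ \text{ otherwise}.\tag{1}$$

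**Coxeter's classification** [H, §§2.3–2.7, 6.4, 6.5]. Let $T$ be connected, and let $G_T=(-2\cos(\pi/m_{st}))_{s,t\in T}$. The lowest eigenvalue of $G_T$ is positive exactly when $W_T$ is finite, and zero exactly when $W_T$ is affine. The diagrams of these groups are trees with finite labels, with two exceptions: $\widetilde A_1$ is an edge labelled $\infty$, and $\widetilde A_k$ for $k\geq 2$ is a cycle of $k+1$ edges labelled $3$.

**Lemma 1.** *Let $T\subset S$ be connected.*

*(i) $\lambda_T>0$ if and only if $W_T$ is finite.*

*(ii) $\lambda_T=0$ if and only if either $W_T$ is affine and not of any type $\widetilde A_k$, or $T$ is of type $\widetilde A_k$ and $\det A_T=0$.*

*Proof.* Write $G=G_T$, let $\gamma$ be its lowest eigenvalue, and put $b_s=\sqrt{a_sc_s}$. Since $G_{st}^2\le A_{st}A_{ts}$, the Cauchy–Schwarz inequality gives
$$\sum_{t\ne s}|G_{st}|b_t\le\Big(\sum_{t\ne s}|A_{st}|a_t\Big)^{1/2}\Big(\sum_{t\ne s}c_t|A_{ts}|\Big)^{1/2}=(2-\lambda_T)b_s ,$$
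where all indices lie in $T$. Thus $Gb\ge\lambda_Tb$ entrywise. Pairing with a positive $\gamma$-eigenvector of $G$ gives $\gamma\ge\lambda_T$. So $W_T$ is finite if $\lambda_T>0$, and finite or affine if $\lambda_T=0$.

If the diagram is a tree with finite labels, then rescaling along its edges conjugates $A_T$ to $G$ by a positive diagonal matrix. Hence $\lambda_T=\gamma$ in that case. This proves (i), and proves (ii) outside type $\widetilde A_k$.

In type $\widetilde A_1$ the eigenvalues are $2\pm\sqrt{A_{st}A_{ts}}$, so (ii) holds. In type $\widetilde A_k$ with $k\ge2$, rescaling along a spanning path makes $A_T$ agree with $G$ except for one pair of entries $-p,-p^{-1}$. Here $p$ is the product of the $|A_{st}|$ around the oriented cycle. In the expansion of the determinant, only the two full cycles give terms depending on $p$, namely $-p$ and $-p^{-1}$. Since $\det G=0$, we get
$$\det A_T=2-p-p^{-1}.\tag{2}$$
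If this vanishes, then $p=1$ and $\lambda_T=\gamma=0$. The converse is clear. ∎

**Proof of (c)⇔(d) and of existence.** The equivalence is Lemma 1(ii).

Suppose $W$ satisfies (N) and (Ã). Assign distinct primes $p_e$ to the edges $e=\{s,t\}$ labelled $3$, and give $A_{st},A_{ts}$ the values $-p_e,-p_e^{-1}$ in either order. Put $A_{st}=-3$ when $m_{st}=\infty$, and $A_{st}=-2\cos(\pi/m_{st})$ in all remaining cases. This matrix is compatible with $W$. It satisfies (d), by (2) and unique factorization for $k\geq2$, and directly for $k=1$.

If $\dim V\ge|S|$, choose linearly independent forms $\alpha_s$, and then vectors $v_t$ with $\alpha_s(v_t)=A_{st}$. The chamber has nonempty interior, so this is a reflection representation. ∎

Since (b)⇒(a) is trivial, it remains to prove (c)⇒(b) and (a)⇒(c). A subset of $S$ generating an infinite group has a component generating an infinite group. So, by Lemma 1(i), condition (c) is equivalent to:

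> **(★)** For every connected $T$ with $W_T$ infinite, $\lambda_T\ne0$ and $W_{T^\perp}$ is finite.

## 3. Descent to the chamber

Put
$$P=\sum_{s\in S}\mathbb R_{\ge0}\,v_s,\qquad M_s=\tfrac12(1+s)\in\operatorname{End}(V).$$
The convex cone $P$ is closed, being finitely generated. The projection $M_s$ preserves $\Delta$, because for $x\in\Delta$ and $t\ne s$,
$$\alpha_s(M_sx)=0,\qquad \alpha_t(M_sx)=\alpha_t(x)-\tfrac12A_{ts}\alpha_s(x)\le\alpha_t(x).\tag{3}$$

**Lemma 2.** *Let $O\subset V$ be an invariant open convex cone that meets $\operatorname{Int}\Delta$ and on which $W$ acts properly discontinuously. For every $y\in O$ there is $x\in Wy\cap\Delta$ with $y-x\in P$. In particular, $O\subset U$.*

*Proof.* Call the fixed hyperplane of a conjugate of a generator a *wall*. Fix $x_0\in O\cap\operatorname{Int}\Delta$. By (V2), it lies on no wall. Let $n(y)$ be the number of walls strictly separating $y$ from $x_0$. This is finite, by proper discontinuity applied to the segment $[x_0,y]$. We argue by induction on $n(y)$.

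If $y\in\Delta$, take $x=y$. Otherwise choose $s$ with $\alpha_s(y)>0$. By (3) and (V2), every point of $[x_0,M_sx_0]$ has stabilizer contained in $\{1,s\}$. The same holds for the image of this segment under $s$. So $\ker\alpha_s$ is the only wall meeting $[x_0,sx_0]$.

Now $n(sy)$ is the number of walls strictly separating $y$ from $sx_0$, so $n(sy)=n(y)-1$. Since $y-sy=\alpha_s(y)v_s\in P$, the assertion for $sy$ implies the assertion for $y$. ∎

Taking $O=U$ gives
$$Wx\subset\pi(x)+P\qquad\text{for all }x\in U.\tag{4}$$

## 4. Sufficiency: (c)⇒(b)

Assume (★).

**Lemma 3.** *If $x=\sum_{s\in S}\tau_sv_s$ lies in $\Delta$, with coefficients $\tau_s\ge0$ not all zero, then $x\in U$.*

*Proof.* Suppose not. By (V2), there is a connected $T$ with $W_T$ infinite and $\alpha_s(x)=0$ for all $s\in T$. Thus $\beta_T(x)=0$. By (★) and Lemma 1(i), $\lambda_T<0$. So (1) shows that $J=\{s:\tau_s>0\}$ is contained in $T^\perp$, and $W_J$ is finite by (★).

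Let $I$ be a component of $J$. Then $\lambda_I>0$ and $J\setminus I\subset I^\perp$, so (1) gives $\beta_I(x)>0$. This contradicts $x\in\Delta$. ∎

**The domain.** Since $W$ is infinite, $0\notin U$. By Lemma 3, $0$ is therefore not in the convex hull of the $v_s$. Fix a norm on $V$. By separation and scaling, there is a linear form $\varphi$ with $\varphi(v_s)>\|v_s\|$ for all $s$. The open convex cone
$$Q=\{x\in V:\varphi(x)>\|x\|\}$$
contains $P\setminus\{0\}$, so $Q+P\subset Q$. Define
$$\Omega=U\cap\bigcap_{w\in W}wQ,\qquad C=U\cap\bigcap_{w\in W}wP .$$
These are invariant convex cones, and $C$ is a relatively closed subset of $\Omega$. By (4),
$$\Omega=\{x\in U:\pi(x)\in Q\},\qquad C=\{x\in U:\pi(x)\in P\}.\tag{5}$$

The first equality shows that $\Omega$ is open. Since $\Omega\subset Q$, the set $\mathbb P(\Omega)$ is bounded in the affine chart $\{\varphi=1\}$, so it is properly convex. The map $[x]\mapsto x/\varphi(\pi(x))$ embeds $\mathbb P(\Omega)$ equivariantly in $U$. Hence $W$ acts properly discontinuously on $\mathbb P(\Omega)$.

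**Cocompactness.** By (5) and Lemma 3,
$$C\cap\Delta=(P\cap\Delta)\setminus\{0\}.$$
The projectivization of this set is compact, and its translates cover $\mathbb P(C)$.

To see that it is nonempty, take a component $T$ of $S$ with $W_T$ infinite, and put $x_1=\sum_{s\in T}a_sv_s\in P$. Then $\alpha_s(x_1)=\lambda_Ta_s<0$ for $s\in T$, and $\alpha_s(x_1)=0$ for $s\notin T$. So $x_1\in C$.

**Accumulation points.** Let $y\in\Omega$. Every accumulation point of the orbit of $[y]$ has the form $[z]$, where
$$z=\lim_{n\to\infty}\frac{w_ny}{\varphi(w_ny)}$$
for some sequence of distinct $w_n\in W$.

We first check that $\varphi(w_ny)\to\infty$. Choose $\delta>0$ such that $y\pm\delta e\in\Omega$ for all unit vectors $e$. Then $w_n(y\pm\delta e)\in Q$, so
$$2\delta\|w_ne\|\le\|w_n(y+\delta e)\|+\|w_n(y-\delta e)\|\le2\varphi(w_ny).$$
Thus $\varphi(w_ny)\ge\delta\|w_n\|$. The operator norms $\|w_n\|$ tend to infinity, since $W$ is a discrete group of matrices of determinant $\pm1$.

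For any $w\in W$, (4) gives $ww_ny-\pi(y)\in P$. Dividing by $\varphi(w_ny)$ and passing to the limit gives $wz\in P$.

Also $z\in\overline U$, and $U$ is an open convex cone, so $z+\varepsilon x_1\in U$ for every $\varepsilon>0$. The orbit of $z+\varepsilon x_1$ lies in $P$, so this point belongs to $C$. Letting $\varepsilon\to0$ shows that $[z]$ lies in the closure of $\mathbb P(C)$. This proves (b). ∎

## 5. Necessity: (a)⇒(c)

Assume (a). Lift the sets $\mathcal C\subset\mathcal O$ to convex cones $C\subset\Omega\subset V\setminus\{0\}$. Then $\Omega$ is open, its closure contains no line, and its points have finite stabilizers. Each element of $W$ sends $\Omega$ to $\Omega$ or to $-\Omega$.

In §§5.1 and 5.2 we assume that $W$ preserves $\Omega$, and hence $C$. The remaining case is treated in §5.3. For nonempty $T\subset S$, put
$$M_T=\frac1{|T|}\sum_{s\in T}M_s,\qquad\text{so that}\qquad M_Tx=x-\frac1{2|T|}\sum_{s\in T}\alpha_s(x)v_s .$$
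By convexity, $M_T$ maps each of $\Omega$ and $C$ into itself. By (3), it also maps $\Delta$ into itself.

### 5.1. We may assume that $\Omega\subset U$

The forms $\beta_T$ are nonzero and $\Omega$ is open. So we can choose $x\in\Omega$ with $\beta_T(x)\ne0$ for every component $T$ of $S$.

Replacing $(\alpha_s,v_s)$ by $(-\alpha_s,-v_s)$ for all $s$ in one component changes neither the action nor $A$. After such changes, we may assume that $\beta_T(x)<0$ for every component $T$.

For each component $T$, applying $M_S$ to a point $y$ multiplies the column vector $(\alpha_s(y))_{s\in T}$ by
$$B=I-\frac{A_T}{2|S|}.$$
This matrix is nonnegative and irreducible, and its diagonal is positive because $|S|\ge2$. Its positive right and left eigenvectors are $a$ and $c$. If $\theta$ is its spectral radius, the Perron–Frobenius theorem gives
$$\theta^{-n}\alpha_s(M_S^nx)\longrightarrow\frac{a_s\,\beta_T(x)}{c^{\mathsf T}a}<0\qquad(s\in T).$$

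So for large $n$, all the $\alpha_s$ with $s\in S$ are negative at the point $M_S^nx\in\Omega$. In particular, the chamber for the new signs has nonempty interior, so Sections 2 and 3 apply to it. From now on $\Delta$, $U$ and $\pi$ refer to these signs. Lemma 2 gives $\Omega\subset U$.

### 5.2. The fixed point

The folding map induces a continuous surjection $\mathbb P(C)/W\to\mathbb P(C\cap\Delta)$. Hence $\mathbb P(C\cap\Delta)$ is a nonempty compact convex subset of an affine chart.

Let $T$ be any connected subset of $S$ with $W_T$ infinite. The operator $M_T$ induces a continuous self-map of $\mathbb P(C\cap\Delta)$, which has a fixed point by Brouwer's theorem. Thus there are $x\in C\cap\Delta$ and $\mu\in\mathbb R$ with
$$\sum_{s\in T}(x-sx)=\sum_{s\in T}\alpha_s(x)v_s=\mu x.\tag{6}$$
The stabilizer of $x$ is finite, so some $s\in T$ moves $x$. Hence $\beta_T(x)<0$. Applying $\beta_T$ to (6) and using (1) gives $\lambda_T\beta_T(x)=\mu\beta_T(x)$, so $\mu=\lambda_T$.

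**The eigenvalue $\lambda_T$ is nonzero.** Consider the Koecher–Vinberg characteristic function [V1]:
$$f(y)=\int_{\Omega^*}e^{-\xi(y)}\,d\xi\quad(y\in\Omega),\qquad \Omega^*=\{\xi\in V^*:\xi\ge0\text{ on }\Omega\}.$$
It has three elementary properties.

- It is finite. If $\Omega$ contains the $\delta$-ball about $y$, then $\xi(y)\ge\delta\|\xi\|$ on $\Omega^*$.
- It is strictly convex. The exponential is strictly convex, and $\Omega^*$ has nonempty interior because $\overline\Omega$ contains no line.
- It is $W$-invariant, since $W$ preserves $\Omega^*$ and Lebesgue measure.

Suppose $\lambda_T=0$. Then (6) says that $x$ is the barycentre of the points $sx$, $s\in T$, which are not all equal to $x$. This gives the contradiction
$$f(x)<\frac1{|T|}\sum_{s\in T}f(sx)=f(x).$$

**The group $W_{T^\perp}$ is finite.** Since $\mu\ne0$, equation (6) puts $x$ in the span of the $v_s$ with $s\in T$. The group $W_{T^\perp}$ fixes these vectors. It therefore fixes $x\in\Omega$, and so it is finite.

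This proves (★) when $W$ preserves $\Omega$.

### 5.3. The case where a generator reverses the cone

Suppose that $E=\{s\in S:s\Omega=-\Omega\}$ is nonempty. We show that $W$ is the product of an infinite dihedral group and a finite group, and check (★) directly.

For $s\in E$ and $x\in\Omega$, we have $\alpha_s(x)v_s=x+(-sx)\in\Omega$. So there is a sign $\sigma_s$ with
$$\sigma_s\alpha_s>0\text{ on }\Omega,\qquad\sigma_sv_s\in\Omega.\tag{7}$$
For distinct $s,t\in E$, this gives $\sigma_s\sigma_tA_{st}>0$, so $\sigma_s\ne\sigma_t$. Hence $|E|\le2$.

Let $s\in E$ and $t\in S\setminus E$. Then $t(\sigma_sv_s)\in\Omega$, so by (7),
$$0<\alpha_s(tv_s)=2-A_{st}A_{ts}.$$
Thus $m_{st}\le3$. Since $(st)^3$ sends $\Omega$ to $-\Omega$, we must have $m_{st}=2$. So $S\setminus E=E^\perp$. The group $W_{E^\perp}$ fixes $\sigma_sv_s\in\Omega$ and is therefore finite.

As $W$ is infinite, it follows that $E=\{s,t\}$ with $m_{st}=\infty$, and that $E$ is the only connected subset generating an infinite group. It remains to show that $\lambda_E\ne0$.

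Suppose $\lambda_E=0$, that is, $A_{st}A_{ts}=4$. The form $\beta=2\alpha_s-A_{st}\alpha_t$ then vanishes on $v_s$ and $v_t$, so it is invariant under $s$ and $t$. Also $\alpha_s(stx)=\alpha_s(x)-\beta(x)$ for all $x$. Hence
$$\alpha_s\big((st)^nx\big)=\alpha_s(x)-n\beta(x)\qquad(n\in\mathbb Z).$$
But $st$ preserves $\Omega$, on which $\alpha_s$ has constant sign. So $\beta$ vanishes on the open set $\Omega$, and $\beta=0$. This is impossible, since $\beta<0$ on $\operatorname{Int}\Delta$.

Thus (★) holds in this case too, and the theorem is proved. ∎

## References

[D] M. Dyer, *Imaginary cone and reflection subgroups of Coxeter groups*, arXiv:1210.5206.

[DGK1] J. Danciger, F. Guéritaud, F. Kassel, *Convex cocompactness in pseudo-Riemannian hyperbolic spaces*, Geom. Dedicata 192 (2018); arXiv:1701.09136.

[DGK2] J. Danciger, F. Guéritaud, F. Kassel, *Convex cocompact actions in real projective geometry*, Ann. Sci. Éc. Norm. Supér. 57 (2024); arXiv:1704.08711.

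[DGKLM] J. Danciger, F. Guéritaud, F. Kassel, G.-S. Lee, L. Marquis, *Convex cocompactness for Coxeter groups*, J. Eur. Math. Soc. 27 (2025), 119–181; arXiv:2102.02757.

[H] J. E. Humphreys, *Reflection Groups and Coxeter Groups*, Cambridge University Press, 1990.

[HN] G. Hofmann, K.-H. Neeb, *On convex hulls of orbits of Coxeter groups and Weyl groups*, arXiv:1204.2095.

[K] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

[LM] G.-S. Lee, L. Marquis, *Anti-de Sitter strictly GHC-regular groups which are not lattices*, Trans. Amer. Math. Soc. 372 (2019).

[M] L. Marquis, *Coxeter group in Hilbert geometry*, Groups Geom. Dyn. 11 (2017), 819–877.

[S] E. Seneta, *Non-negative Matrices and Markov Chains*, Springer, 2006.

[V1] E. B. Vinberg, *The theory of convex homogeneous cones*, Trans. Moscow Math. Soc. 12 (1963), 340–403.

[V2] E. B. Vinberg, *Discrete linear groups generated by reflections*, Math. USSR-Izv. 5 (1971), 1083–1119.
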